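\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\oo}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sm}{\mathsf{Sm}}
\newcommand{\et}{\mathsf{Et.sep}}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\begin{document}
\title{Separators by gluing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrand and Kahn proved that a quasi-separated $S$-scheme with locally finitely many irreducible components has a separator if and only if the schematic closure of its diagonal is flat and of finite type over each factor. We give a short proof, made of one Zariski gluing and one computation of denominators. It uses no equivalence relations, quotient sheaves or descent. We deduce their three existence theorems.

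We also reprove their theorem on the universal separated \'etale quotient of a smooth scheme over a normal base. That quotient is obtained as an open subset of a normalization of the base, without algebraic spaces or representability theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} The line with a doubled origin becomes separated when its two charts are glued along a larger open set. {\sc Ferrand} and {\sc Kahn} \cite{FK} determined which schemes can be separated in this way. They call \emph{separator} of $f:T\to S$ an $S$-morphism $h:T\to E$ such that
\begin{itemize}
\item $E$ is separated over $S$;
\item $h$ is a surjective, quasi-compact, quasi-separated local isomorphism;
\item $\Delta_h:T\to T\times_ET$ is schematically dominant, that is, the map $\oo_{T\times_ET}\to(\Delta_h)_*\oo_T$ is injective.
\end{itemize}
Their central result is the following criterion.

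\begin{Th}[{\cite[Th.~5.1.1]{FK}}]\label{T1}
Let $f:T\to S$ be quasi-separated, let $R\subset T\times_ST$ be the schematic closure of the diagonal, and let $p,q:R\to T$ be the projections. If $f$ has a separator, then $p$ and $q$ are flat and of finite type. The converse holds if the set of irreducible components of $T$ is locally finite.
\end{Th}

\subsection{} The only earlier proof known to us is that of \cite{FK}. It establishes the converse in four stages. The projections are shown to be local isomorphisms (2.3.1--2.3.3 there, which rely through A.4.2 on writing a flat module as a limit of free ones). Then $R$ is shown to be an equivalence relation, by taking closures in a semi-simplicial scheme (Appendix B). The fppf quotient $T/R$ is represented by a scheme (4.1.1). Finally, separatedness of the quotient is obtained by descent.

Here the last three stages are replaced by one short argument. Over a product of two charts, $R$ is the graph of a partial isomorphism extending the identity. These graphs are closed. So the cocycle condition, which is trivial on a dense open set, holds everywhere, and for the same reason the glued scheme is separated. The first stage is replaced by tensoring one exact sequence and shrinking a neighbourhood.

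The glued scheme is the one in \cite[4.1.1]{FK}, and gluing along birational correspondences goes back to {\sc Weil}'s abstract varieties. Denominators, and the use of irreducible components to get an open image, occur in \cite[2.3.2, 2.3.3]{FK}. That flatness makes denominators generate the unit ideal is an idea from the theory of flat overrings of {\sc Richman} \cite{Ri} and {\sc Akiba} \cite{Ak}.

\subsection{} The existence theorems of \cite{FK} follow quickly.

\begin{Th}[{\cite[Th\'eor\`eme 1]{FK}}]\label{T2}
Let $f:T\to S$ be a morphism of schemes.
\begin{enumerate}
\item If $T$ is Noetherian and regular of dimension $\le1$, then $f$ has a separator.
\item If $S$ is normal with a locally finite set of irreducible components, and $f$ is \'etale of finite presentation, then $f$ has a separator.
\item If $S$ is Noetherian, $f$ is of finite type and $T$ is normal, then some open $U\subset T$ containing all points of codimension $\le 1$ has a separator over $S$.
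\end{enumerate}
\end{Th}

For (1) and (2) the deductions are essentially those of \cite{FK}. Their proof of (3) adds points of codimension $1$ one at a time, with two passages to the limit for each \cite[\S6]{FK}. We remove the non-flat locus of $R$ in a single step. For prevarieties, statements close to (3) are due to {\sc Hausen--S\"u\ss} \cite[Prop.~3.5]{HS} and {\sc Achinger--Ilten--S\"u\ss} \cite[Prop.~6.2]{AIS}.

\subsection{} Write $\sm(S)$ for the category of smooth $S$-schemes of finite presentation, and $\et(S)$ for its full subcategory of separated \'etale ones.

\begin{Th}[{\cite[Th\'eor\`eme 2]{FK}}]\label{T3}
Let $S$ be normal with a locally finite set of irreducible components. The inclusion $\et(S)\to\sm(S)$ has a left adjoint $\pi^s$, which commutes with smooth base change and with finite products.
\end{Th}

The proof in \cite{FK} starts from the algebraic space $\pi_0(T/S)$ of {\sc Laumon--Moret-Bailly} and {\sc Romagny}, separates it, and applies a representability theorem of {\sc Knutson}. {\sc Ferrand} \cite{Fe} later gave a proof based on quotients by open and closed equivalence relations.

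Over a Dedekind base there is a much easier proof, due to {\sc Kahn} \cite[Prop.~2.2.1]{Fe}: take the image of $T$ in a normalization $N$ of $S$. It uses dimension $1$ to see that $T\to N$ is flat, and the introduction of \cite{Fe} judges it too dependent on that dimension to generalize. We show that it does generalize, because the graph of $T\to N$ is open. The rest of our proof follows Kahn's.

\subsection{} The hypothesis on the components of $S$ in Theorems \ref{T2}(2) and \ref{T3} is left implicit in the introduction of \cite{FK}. The statements proved there (5.3.1, 10.6.1, 10.6.3) assume it, or assume $S$ integral. Example \ref{ex} shows that it cannot be dropped.

\medskip
The text is arranged as follows.
\begin{itemize}
\item \S\ref{s2} contains the gluing.
\item \S\ref{s3} proves Theorem \ref{T1}, then Theorem \ref{T2}.
\item \S\ref{s4} proves Theorem \ref{T3}, independently of \S\S\ref{s2}--\ref{s3}, and ends with the example.
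\item Appendix \ref{sA} states the standard facts that we quote. No result of \cite{FK} or \cite{Fe} is used.
\end{itemize}

\section{Separators}\label{s2}

\subsection{The closure of the diagonal}\label{s2.1}
Let $f:T\to S$ be quasi-separated, and let $R,p,q$ be as in Theorem \ref{T1}. Exchanging the factors preserves $R$ and exchanges $p$ and $q$. For open sets $U,V\subset T$ put
\[
R_{UV}=R\cap(U\times_SV).
\]
This closed subscheme of $U\times_SV$ contains $U\cap V$, embedded diagonally, as a schematically dense open set (\ref{A1}).

Call $(U,V)$ an \emph{affine pair} if $U$ and $V$ are affine and lie over a common affine open set of $S$. Then $U\times_SV$ is affine and $U\cap V$ is quasi-compact. Hence, if $U=\Spec A$,
\begin{equation}\label{eq1}
R_{UV}=\Spec B,\quad\text{where $B$ is an $A$-subalgebra of }\Gamma(U\cap V,\oo_U).
\end{equation}

\subsection{Gluing}

\begin{prop}\label{glue}
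Suppose that $p:R_{UV}\to U$ is an open immersion for every affine pair $(U,V)$. Then there are a separated $S$-scheme $E$ and a surjective local isomorphism $h:T\to E$ over $S$ with $T\times_ET=R$. If $p$ is quasi-compact, or if $T$ is Noetherian, then $h$ is a separator.
\end{prop}

\begin{proof}
Cover $T$ by affine open sets $U_i$, each lying over an affine open set $S_i$ of $S$, and write $R_{ij}=R_{U_iU_j}$. The projection $R_{ij}\to U_i$ lands in $U_i\cap f^{-1}(S_j)$. Every affine open subset of the latter forms an affine pair with $U_j$, so this projection is an open immersion. By symmetry so is $R_{ij}\to U_j$. Thus $R_{ij}$ is the graph of an $S$-isomorphism
\[
\varphi_{ij}:V_{ij}\longrightarrow V_{ji}
\]
between open sets $V_{ij}\subset U_i$ and $V_{ji}\subset U_j$. It is the identity on $U_i\cap U_j$, which is schematically dense in $V_{ij}$. In particular $\varphi_{ii}=\mathrm{id}_{U_i}$, and by symmetry $\varphi_{ji}=\varphi_{ij}^{-1}$.

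Consider
\[
(\varphi_{ij},\varphi_{ik}):V_{ij}\cap V_{ik}\longrightarrow U_j\times_SU_k .
\]
On the schematically dense open set $U_i\cap U_j\cap U_k$ this morphism factors through the diagonal, hence through the closed subscheme $R_{jk}$. So it factors through $R_{jk}$ everywhere. This says that $\varphi_{ij}$ maps $V_{ij}\cap V_{ik}$ into $V_{jk}$, and that $\varphi_{jk}\varphi_{ij}=\varphi_{ik}$ on $V_{ij}\cap V_{ik}$.

The $U_i$ therefore glue (\ref{A2}) to an $S$-scheme $E$ in which
\[
U_i\times_EU_j=R_{ij}.
\]
Over $U_i\times_SU_j$ the diagonal of $E$ is the closed immersion $R_{ij}\to U_i\times_SU_j$, so $E$ is separated over $S$. The open immersions $U_i\to E$ agree on the $U_i\cap U_j$. They define a surjective local isomorphism $h:T\to E$ with $T\times_ET=R$. Its diagonal is $T\to R$, which is quasi-compact and schematically dominant.

It remains to see that $h$ is quasi-compact. This is automatic if $T$ is Noetherian. If $p$ is quasi-compact, it follows from $h^{-1}(h(U_i))\simeq U_i\times_ET=p^{-1}(U_i)$.
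\end{proof}

\section{The existence criterion}\label{s3}

\subsection{Denominators}

\begin{lemma}\label{den}
Let $\Omega$ be a quasi-compact open subset of $\Spec A$, and let $B$ be an $A$-subalgebra of $\Gamma(\Omega,\oo)$ that is flat and of finite type. If $A$ has finitely many minimal primes, then $w:\Spec B\to\Spec A$ is an open immersion.
\end{lemma}

\begin{proof}
Fix a prime $\pp$ in the image of $w$. It suffices to find $c\notin\pp$ such that $A_c\to B_c$ is bijective.

Let $b\in B$ and write $\Omega=D(g_1)\cup\dots\cup D(g_r)$. We have $\Gamma(\Omega,\oo)_{g_i}=A_{g_i}$, because $\Omega$ is quasi-compact and separated. After replacing the $g_i$ by powers, there are thus $a_i\in A$ with $g_ib=a_i$ in $B$. Define an ideal $I$ by the exact sequence
\[
0\longrightarrow I\longrightarrow A\xrightarrow{\ 1\mapsto(a_1,\dots,a_r)\ }A^r/A\cdot(g_1,\dots,g_r).
\]
The last map becomes zero after tensoring with $B$. By flatness $IB=B$, so there is $c\in I$ outside $\pp$. By the definition of $I$, some $c'\in A$ satisfies $ca_i=c'g_i$ for all $i$. Then $cb-c'$ is killed by every $g_i$, so it vanishes on $\Omega$. Hence $cb$ lies in the image of $A$.

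Apply this to finitely many generators of $B$ and multiply the resulting elements. We get $c\notin\pp$ such that $A_c\to B_c$ is surjective.

The image of $w$ now meets $D(c)$ in a closed subset of $D(c)$. By flatness this subset contains the generizations of $\pp$. It therefore contains the trace on $D(c)$ of every irreducible component through $\pp$. The other components are finite in number, so on replacing $c$ by a multiple outside $\pp$ we may assume that $D(c)$ avoids them. Then the surjection $A_c\to B_c$ is faithfully flat, hence bijective.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{s3.2}
Let $h:T\to E$ be a separator. Since $E$ is separated, $T\times_ET$ is a closed subscheme of $T\times_ST$. Since $\Delta_h$ is schematically dominant, this subscheme is $R$ (\ref{A1}). So $p$ and $q$ are base changes of $h$. They are quasi-compact local isomorphisms, and in particular flat and of finite type.

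Conversely, suppose that $p$ is flat and of finite type, and that the set of components of $T$ is locally finite. For an affine pair $(U,V)$, the algebra $B$ of \eqref{eq1} is flat and of finite type over $A$, and $A$ has finitely many minimal primes. By Lemma \ref{den}, $R_{UV}\to U$ is an open immersion. Proposition \ref{glue} gives the separator.\qed

\subsection{Consequences: proof of Theorem \ref{T2}}
In all three cases $f$ is quasi-separated.

\medskip\noindent(1) We check the hypothesis of Proposition \ref{glue}, in the notation \eqref{eq1}. We may assume $U$ connected and $U\cap V$ nonempty. Then $A\subset B\subset K$, where $A$ is a Dedekind domain or a field and $K$ is its fraction field. Let $\Sigma$ be the set of primes $\pp$ of $A$ with $B_\pp\neq A_\pp$. It does not meet $U\cap V$, so it is a finite set of closed points. For $\pp\in\Sigma$ we have $B_\pp=K$, since $A_\pp$ is a discrete valuation ring, and the fibre over $\pp$ is empty. Thus $\Spec B$ maps isomorphically onto the open set $U\smallsetminus\Sigma$.

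\medskip\noindent(2) The schemes $T$ and $T\times_ST$ are \'etale over $S$, so they are disjoint unions of integral schemes (\ref{A4}(a)). The diagonal is open, so $R$ is the union of the components that meet it. Hence $R$ is open and closed in $T\times_ST$, and $p,q$ are \'etale and quasi-compact. Theorem \ref{T1} applies.

\medskip\noindent(3) Treating each component separately, we may assume $T$ integral. Then $R$ is integral and Noetherian, and $p,q$ are dominant and of finite type. Let $Z\subset R$ be the closed set where $p$ or $q$ is not flat (\ref{A3}).

If $p(z)$ has codimension $\le1$, then $p$ is flat at $z$, because $\oo_{R,z}$ is torsion-free over the field or discrete valuation ring $\oo_{T,p(z)}$. The same holds for $q$. So each of the finitely many maximal points $z$ of $Z$ has a projection $x_z\in\{p(z),q(z)\}$ of codimension $\ge2$. The open set
\[
U=T\smallsetminus\bigcup_z\overline{\{x_z\}}
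\]
contains all points of codimension $\le1$. Every point of $Z$ is a specialization of some maximal point $z$, so one of its projections lies in $\overline{\{x_z\}}$. Thus $R_{UU}$ does not meet $Z$, and Theorem \ref{T1} applies to $U$.\qed

\begin{rem}
If $T$ in (1) is only locally Noetherian, as in \cite[5.3.3]{FK}, the same proof gives $h$ with every property of a separator except quasi-compactness. That property can fail: for the line with infinitely many origins, $p$ is not quasi-compact.
\end{rem}

\section{The left adjoint}\label{s4}

\subsection{Construction}
The base in Theorem \ref{T3} is a disjoint union of integral normal schemes, which can be treated one at a time. So let $S$ be integral and normal, with generic point $\eta=\Spec K$, and let $f:T\to S$ be in $\sm(S)$. The finite \'etale $K$-scheme $\pi_0(T_\eta)$ is recalled in \ref{A5}.

\begin{prop}\label{cons}
There is an $S$-morphism $h:T\to E$ such that
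\begin{enumerate}
\item[(a)] $E$ is in $\et(S)$ and $h$ is surjective;
\item[(b)] $h_\eta$ identifies $E_\eta$ with $\pi_0(T_\eta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\pi_0(T_\eta)=\Spec L$, and let $N$ be the normalization of $S$ in $L$. It is a finite disjoint union of integral normal schemes, the morphism $N\to S$ is integral, and $N_\eta=\Spec L$. We do not need $N$ to be finite over $S$.

Let $\Spec A\subset S$ be a nonempty open set. An element of $L$ integral over $A$ gives a rational function on $f^{-1}(\Spec A)$, which is regular because $T$ is normal (\ref{A4}(a)). So $T_\eta\to N_\eta$ extends to an $S$-morphism $h:T\to N$.

\emph{The graph $\gamma:T\to T\times_SN$ of $h$ is an open immersion.} Indeed, it is a closed immersion, since $N$ is separated over $S$. Its source is smooth over $S$ and its target is smooth over $N$, so both are disjoint unions of integral schemes (\ref{A4}(a)). Moreover $\gamma_\eta$ is an open immersion, being a section of the \'etale morphism $T_\eta\times_\eta N_\eta\to T_\eta$. The maximal points of $T$ lie over $\eta$, so $\gamma$ sends them to maximal points. Being closed, $\gamma$ maps each component of $T$ onto a component of $T\times_SN$. It does so isomorphically, because the latter is reduced.

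Hence $h=\mathrm{pr}_2\circ\gamma$ is smooth. Its image $E$ is open in $N$, and is smooth over $S$ by \ref{A4}(b). As $N\to S$ is integral, $E\to S$ is separated with fibres of dimension $0$, and so it is \'etale. It is quasi-compact because $f$ is. Finally $E_\eta=N_\eta$, since $T_\eta\to\pi_0(T_\eta)$ is surjective.
\end{proof}

\subsection{Universal property}

\begin{prop}\label{univ}
Let $h:T\to E$ satisfy {\rm(a)} and {\rm(b)}. Every $S$-morphism $g:T\to E'$ to a separated \'etale $S$-scheme factors uniquely through $h$.
\end{prop}

\begin{proof}
The morphism $(h,g):T\to E\times_SE'$ goes from a smooth $S$-scheme to an \'etale one. So it is smooth, and its image $F$ is open. If $g=vh$, the graph of $v$ is an open subscheme, and it equals $F$ because $h$ is surjective. This proves uniqueness.

For existence we must show that the projection $u:F\to E$ is an isomorphism. It is \'etale, separated and surjective. By (b), $g_\eta$ factors through $h_\eta$, so $F_\eta$ is a graph and $u_\eta$ is an isomorphism. The diagonal is open and closed in $F\times_EF$. Its complement is \'etale over $S$ with empty generic fibre, and is therefore empty. So $u$ is a surjective \'etale monomorphism, hence an isomorphism (\ref{A4}(c)).
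\end{proof}

\subsection{Proof of Theorem \ref{T3}}
By Propositions \ref{cons} and \ref{univ}, the adjoint exists, and any morphism satisfying (a) and (b) is the universal morphism $T\to\pi^s(T/S)$.

If $T\to E$ and $T'\to E'$ satisfy (a) and (b), then so does $T\times_ST'\to E\times_SE'$, because $\pi_0$ commutes with products over a field. This gives compatibility with products.

Let $S'\to S$ be smooth. By \ref{A4}(a) we may assume $S'$ integral, normal and dominant over $S$. Then $T\times_SS'\to E\times_SS'$ satisfies (a) and (b) over $S'$, because $\pi_0$ commutes with field extensions. This gives compatibility with base change.\qed

\subsection{An example}

\begin{ex}\label{ex}
The hypothesis on irreducible components cannot be dropped from Theorems \ref{T1}, \ref{T2}(2) or \ref{T3}. Let $k$ be a field and $S=\Spec A$, where
\[
A=\{(P,(a_n))\in k[t]\times k^{\mathbf N}\ :\ a_n=P(0)\text{ for almost all }n\}.
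\]
The kernel of $A\to k[t]$ is generated by idempotents, so the closed subscheme $Z=\Spec k[t]$ is flat over $S$. Its complement consists of infinitely many isolated points $s_n=\Spec k$. Thus $S$ is normal, and $Z$ is not open since $S$ is quasi-compact.

Put $\tau=(t,0)$; the schematic closure of $D(\tau)$ is $Z$. Glue two copies $U,V$ of $S$ along $D(\tau)$ to obtain $T$, which is \'etale of finite presentation over $S$. Then $R_{UV}=Z$, so $p$ and $q$ are flat and of finite type. They are not open, so by \ref{s3.2} there is no separator.

Let $h:T\to E$ be an $S$-morphism with $E$ in $\et(S)$. The sections $h|_U$ and $h|_V$ agree on an open and closed subset of $S$. It contains $Z$, hence some $s_n$. So $h$ identifies the two copies of $s_n$. These are open and closed points of $T$, which an $S$-morphism $T\to S\sqcup S$ can separate. Hence $h$ is not universal.

Connectedness of $S$ is no substitute in Theorem \ref{T2}(2). Make the same gluing with $S$ affine, normal, connected and not integral \cite[Tag 033O]{St}, and with $\tau$ a nonzero zero divisor. The closure of $D(\tau)$ is again not open.
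\end{ex}

\appendix
\section{Standard facts}\label{sA}

\subsection{Schematic closure}\label{A1}
(\cite[5.4, 6.10]{EGAI}.) A quasi-compact immersion $j:Y\to X$ has a schematic closure $\overline Y$, defined by the kernel of $\oo_X\to j_*\oo_Y$. It is the only closed subscheme through which $j$ factors by a schematically dominant morphism. Its formation commutes with restriction to open subsets of $X$, and $Y\to\overline Y$ is a quasi-compact open immersion.

An open set is \emph{schematically dense} if its inclusion is schematically dominant. Directly from the definition, this property is stable under restriction to open sets and under finite intersections. A closed subscheme containing a schematically dense open subscheme is the whole scheme.

\subsection{Gluing}\label{A2}
(\cite[Tag 01JA]{St}.) Let $U_i$ be $S$-schemes, $V_{ij}\subset U_i$ open sets, and $\varphi_{ij}:V_{ij}\to V_{ji}$ isomorphisms over $S$, with $\varphi_{ii}=\mathrm{id}_{U_i}$ and $\varphi_{ji}=\varphi_{ij}^{-1}$. Suppose that $\varphi_{ij}(V_{ij}\cap V_{ik})\subset V_{jk}$, and that $\varphi_{jk}\varphi_{ij}=\varphi_{ik}$ on $V_{ij}\cap V_{ik}$. Then there is an $S$-scheme $E$, covered by open immersions $U_i\to E$, such that $U_i\times_EU_j$ is the graph of $\varphi_{ij}$.

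\subsection{Flatness}\label{A3}
The image of a flat morphism is stable under generization. A flat morphism locally of finite presentation is open \cite[2.4.6]{EGAIV}. The flat locus of a morphism of finite type between Noetherian schemes is open \cite[11.1.1]{EGAIV}.

\subsection{Smooth morphisms}\label{A4}
These facts are not used for Theorem \ref{T1}.
\begin{enumerate}
\item[(a)] A normal scheme has a locally finite set of irreducible components if and only if it is a disjoint union of integral schemes. If $Y$ is such a scheme and $X\to Y$ is smooth, then so is $X$. Indeed $X$ is normal \cite[11.3.13]{EGAIV}, and by flatness its maximal points are those of the generic fibres, which are locally Noetherian.
\item[(b)] If $X\to Y$ is a smooth surjective $S$-morphism and $X$ is smooth over $S$, then $Y$ is smooth over $S$ (\cite[Tag 05B5]{St}; see also \cite[17.7.5, 17.7.7]{EGAIV}).
\item[(c)] An \'etale monomorphism is an open immersion \cite[17.9.1]{EGAIV}.
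\end{enumerate}

\subsection{Connected components over a field}\label{A5}
(\cite[I, \S4, no.~6]{DG}.) For $X$ of finite type over a field $K$, there is a surjective morphism $X\to\pi_0(X)$ to a finite \'etale $K$-scheme, universal among $K$-morphisms from $X$ to \'etale $K$-schemes. It commutes with extensions of $K$ and with finite products.

\end{document}
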